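\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Es}{\mathcal{E}^\star}
\newcommand{\St}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}

\title{A Short Proof of the Sharp Interface Limit for the Cahn-Larch\'e System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Abels and Schaubeck that every smooth
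solution of the Hele-Shaw problem with elasticity is a limit of solutions of
the Cahn-Larch\'e system, with uniform convergence of the chemical potential
and the displacement. The proof uses no inner, outer or boundary-layer
expansion. Approximate solutions come from two iterations, each gaining a
factor $\e^{1/2}$ per step, and the spectral estimate is proved directly by
differentiating the equation across the interface.
\end{abstract}

{\small\noindent
\textbf{Mathematics Subject Classification (2020):} Primary: 35B25;
Secondary: 35K55, 35R35, 74N15.\\
\textbf{Key words:} Cahn-Larch\'e system, Mullins-Sekerka problem, singular
limit, tangential regularity, spectral estimate}

\section{Introduction}

This article concerns the behavior as $\e\searrow0$ of solutions of
\begin{align}
\partial_tc^\e&=\Delta\mu^\e&&\text{in }\Omega\times(0,T),\label{cl1}\\
\mu^\e&=-\e\Delta c^\e+\e^{-1}f(c^\e)+W_{,c}(c^\e,\mathcal E(\bu^\e))
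 &&\text{in }\Omega\times(0,T),\label{cl2}\\
\Div W_{,\mathcal E}(c^\e,\mathcal E(\bu^\e))&=0&&\text{in }\Omega\times(0,T),\\
\partial_nc^\e=\partial_n\mu^\e&=0,\quad\bu^\e=0&&\text{on }\partial\Omega\times(0,T),\\
c^\e|_{t=0}&=c^\e_0&&\text{in }\Omega,\label{cl5}
\end{align}
where $\Omega\subset\mathbb R^d$, $d\ge2$, is a smooth bounded domain with
outer normal $n$. This is the model of Cahn and Larch\'e \cite{CL} for a binary
alloy with elastic misfit; see also Garcke \cite{Garcke}. The unknowns are the
concentration difference, the chemical potential and the displacement. The
function $f$ is the derivative of a double-well potential, $\mathcal E(\bu)$
is the symmetric part of $\nabla\bu$, and
\[
W(c,\mathcal E)=\tfrac12(\mathcal E-c\Es):\CC(\mathcal E-c\Es).
\]

In the limit, a closed hypersurface $\Gamma_t=\partial\Omega^-_t\subset\Omega$
separates two phases $\Omega^\pm_t$, in which the concentration is $\chi=\pm1$.
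With the stress $\St=\CC(\mathcal E(\bu)-\chi\Es)$, the limit problem is the
modified Hele-Shaw (or Mullins-Sekerka) system
\begin{align}
\Delta\mu&=0,\quad\Div\St=0&&\text{in }\Omega^\pm_t,\label{hs1}\\
V&=-\tfrac12[\partial_\nu\mu]&&\text{on }\Gamma_t,\label{hs2}\\
\mu&=\sigma\kappa+\tfrac12\nu^T[W\,\mathrm{Id}-(\nabla\bu)^T\St]\nu
 &&\text{on }\Gamma_t,\label{hs3}\\
[\mu]&=0,\quad[\bu]=[\St\nu]=0&&\text{on }\Gamma_t,\\
\partial_n\mu&=0,\quad\bu=0&&\text{on }\partial\Omega.\label{hs5}
\end{align}
Here $\nu$ is the unit normal pointing into $\Omega_t^+$, $V$ is the normal
velocity, $\kappa=-\Div_\Gamma\nu$, and $[g]=g^+-g^-$. The surface tension
$\sigma$ is defined in \eqref{theta}.

Earlier convergence results differ in the strength of the topology. Chen
\cite{Chen96} obtained varifold solutions of the limit problem from the
Cahn-Hilliard equation, and Garcke and Kwak \cite{GK} included elasticity.
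Near a smooth solution and without elasticity, Dong \cite{Dong} has recently
proved sharp rates in integral norms by a relative entropy method. That paper
also shows that the uncorrected optimal profile produces an initial layer in
$\mu^\e$, so uniform convergence requires better prepared data. For such data
it was proved by Alikakos, Bates and Chen \cite{ABC}. Like de Mottoni and
Schatzman \cite{dMS} for the Allen-Cahn equation, they combine approximate
solutions of high order with a spectral estimate, which is due to Chen
\cite{Chen94}. Hilbert expansions can replace their matched expansions
\cite{CCO,AKO}, and the scheme remains in use for coupled systems
\cite{AM,AFLM}. Abels and Schaubeck \cite{AS} applied it to
\eqref{cl1}--\eqref{cl5}. They match three expansions with fifteen unknown
functions at each order, and they rely on \cite{Chen94} and on several lemmas
of \cite{ABC}.

We prove the main theorem of \cite{AS} under the same hypotheses, without
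using any result of \cite{AS,ABC,Chen94}. We keep the division into
approximation and stability, and shorten the argument in three ways.
\begin{enumerate}
\item We eliminate $\mu^\e$ and $\bu^\e$. What remains is the stationary
Allen-Cahn equation with a nonlocal perturbation of size $\e$. In norms that
count tangential derivatives, the perturbation is a multiplication operator
plus a smoothing operator (Lemma~\ref{lem:reg}).
\item For an \emph{arbitrary} moving interface, a one-line iteration solves
this equation up to a defect on the interface. A second iteration moves the
interface so as to remove the defect. Only the leading term of the defect is
ever computed.
\item The normal derivative of the approximate solution almost solves the
linearized equation. This gives the spectral estimate without any knowledge of
correctors. It also avoids a step of \cite{AS} that does not hold for general
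misfits (Remark~\ref{rem:gap}).
\end{enumerate}

Several ingredients have a history. The second item is a finite-order
Lyapunov-Schmidt reduction in the manner of Pacard and Ritor\'e \cite{PR}, and
correcting the motion of the interface is the viewpoint of Carlen, Carvalho
and Orlandi \cite{CCO}. Tangential (conormal) norms are a standard tool for
boundary layers \cite{MZ}. The extra regularity of tangential gradients and
normal fluxes is known from laminates \cite{CKV,LN}, and the multiplier $b$
below is Khachaturyan's laminate energy \cite{Kha}. Splitting a function along
normal lines in the spectral estimate follows \cite{dMS,Chen94}.

Section~\ref{sec:pre} contains the notation, the regularity lemma and the
spectral estimate. In Section~\ref{sec:diff} we find a true solution near each
approximate one. Approximate solutions are constructed in
Section~\ref{sec:app}, and the convergence theorem is stated and deduced in
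Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Basic Assumptions}\label{sec:ass}

We assume that $f=F'$, where $F\ge0$ is smooth, $F(\pm1)=0$, $F>0$ on
$(-1,1)$, $f'(\pm1)>0$, and $cf''(c)\ge0$ for large $|c|$. The last condition
implies that $f'$ is bounded below. The solution of
$\theta'=\sqrt{2F(\theta)}$, $\theta(0)=0$, has $\theta'>0$ and tends to
$\pm1$ at $\pm\infty$, exponentially fast with all derivatives. We have
\begin{equation}\label{theta}
\theta''=f(\theta),\qquad\text{and we set}\quad
\sigma=\tfrac12\int_{\mathbb R}(\theta')^2\,dz .
\end{equation}
The matrix $\Es$ and the tensor $\CC$ are constant,
$\CC_{ijkl}=\CC_{jikl}=\CC_{klij}$, and $\CC$ is positive definite on symmetric
matrices. In particular $\CC\mathcal E(\bu)=\CC\nabla\bu$. We write $\|\cdot\|$
for $L^2$ norms. The positive constants $C$ and $\lambda$ are independent of
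$\e$, and all estimates are asserted for sufficiently small $\e$.

For a function $a$, let $Ua\in H^1_0(\Omega)^d$ solve
$\Div\CC(\nabla Ua-a\Es)=0$, and put
\[
Ka=W_{,c}(a,\mathcal E(Ua))=-\Es:\CC(\nabla Ua-a\Es).
\]
Testing with $Ua$ gives
\begin{equation}\label{Kpos}
\int_\Omega aKa=\int_\Omega(\nabla Ua-a\Es):\CC(\nabla Ua-a\Es)\ge0 .
\end{equation}
Let $Gg$ be the solution with mean zero of
$-\Delta v=g-|\Omega|^{-1}\int_\Omega g$, $\partial_nv=0$. For $R$ with mean
zero put $\|R\|_{-1}=\|\nabla GR\|$, so that
$|\int R\varphi|\le\|R\|_{-1}\|\nabla\varphi\|$. Given $c$ and a function $m$
independent of $x$, define
\begin{equation}\label{res}
\Res(c,m)=-\e^2\Delta c+f(c)+\e\,(Kc+G\partial_tc-m).
\end{equation}
If $\Res(c,m)=0$, $\partial_nc=0$ and $\int_\Omega c$ is constant in time, then
$(c,\,m-G\partial_tc,\,Uc)$ solves the Cahn-Larch\'e system.

We use the following classical elliptic estimates. Let
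$(\mathfrak a,\mathcal V)$ be $(\CC,H^1_0(\Omega)^d)$ or
$(\mathrm{Id},H^1(\Omega))$. If $v\in\mathcal V$ satisfies
\begin{equation}\label{weak}
\int_\Omega(\mathfrak a\nabla v-\bF)\cdot\nabla\varphi=\int_\Omega g\varphi
\qquad\text{for all }\varphi\in\mathcal V,
\end{equation}
then for all integers $k\ge0$
\begin{equation}\label{ell}
\|\nabla v\|_{H^k}\le C\big(\|\bF\|_{H^k}+\|g\|_{H^{\max(k-1,0)}}\big).
\end{equation}
The norms may be taken over $\Omega$, or piecewise over the two sides of a
smooth closed hypersurface in $\Omega$ \cite[Chapter~4]{McLean}. For
$1<q<\infty$ and $k=0,1$, the operator $U$ is bounded from $W^{k,q}$ to
$W^{k+1,q}$ \cite{ADN,GM}. Hence $K$ is bounded on $L^q$ and on $W^{1,q}$.

\subsection{Tangential Regularity}

Let $M$ be a closed $(d-1)$-dimensional Riemannian manifold. We consider
interfaces $\Gamma=\gamma_p(M)=\partial\Omega_p^-$ depending on a parameter
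$p=t\in[0,T]$, or $p=(t,s)$ with $s$ in a compact box. They may also depend on
$\e$. We fix $\delta>0$ and call the family \emph{regular} if
\[
x=\gamma_p(\omega)+r\nu,\qquad\omega\in M,\quad|r|<3\delta,
\]
defines coordinates on a subset of $\Omega$ at distance more than $3\delta$
from $\partial\Omega$, and if the coordinate map and its inverse are bounded
uniformly in $\e$ with all derivatives, including those in $p$. Likewise, a
\emph{smooth coefficient} is a function of $(x,p)$ that is bounded uniformly
in $\e$ with all derivatives.

We take $\delta$ so small that $\partial\Omega$ has normal coordinates on a
collar of width $3\delta$, and denote these by $(r,\omega)$ as well. Let
$\Gamma(\delta)$ be the tube $|r|<\delta$ around $\Gamma$, and
$\Sigma(\delta)$ its union with the collar of width $\delta$. In
$\Sigma(3\delta)$ we have $\nu=\nabla r$, $\partial_r\nu=0$, and
\[
\nabla=\nu\partial_r+\nabla_\tau,\qquad
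\Delta=\partial_r^2+(\Delta r)\partial_r+\Delta_\tau,\qquad
dx=J\,dr\,d\omega,\qquad\partial_rJ=J\Delta r .
\]
The operators $\nabla_\tau$ and $\Delta_\tau$ differentiate only in $\omega$,
and $\Delta r=-\kappa$ on $\Gamma$.

\begin{defi}
A field $Z=\mathbf e\cdot\partial_p+\xi\cdot\nabla$, with $\mathbf e$ constant
and $\xi$ a smooth coefficient, is \emph{tangential} if in $\Sigma(\delta)$,
written in the coordinates $(r,\omega,p)$, it has no $\partial_r$ component and
its coefficients do not depend on $r$. Let $Z^\alpha$ denote any finite,
possibly empty, product of tangential fields. For $a=a^\e(x,p)$ and
$\eta=\eta(\e)$ we write
\begin{align*}
a&=O_k(\eta)&&\text{if }\sup\nolimits_p\|Z^\alpha a\|_{H^k(\Omega)}\le C_\alpha\eta
 \text{ for every }Z^\alpha,\\
a&=O_{\sup}(\eta)&&\text{if }\sup\nolimits_{x,p}|Z^\alpha a|\le C_\alpha\eta
 \text{ for every }Z^\alpha,\\
a&=O_*(\eta)&&\text{if }a=O_k(\e^{-k}\eta)\text{ for every integer }k\ge0.
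\end{align*}
For a function of $(\omega,p)$ or of $p$ alone, $O(\eta)$ means that the
function and each of its derivatives is bounded by a constant times $\eta$.
\end{defi}

Tangential fields span the derivatives in $(\omega,p)$ on $\Sigma(2\delta)$,
and all derivatives outside $\Sigma(3\delta/2)$. The commutator $[Z,\nabla]$ is
a smooth coefficient times $\nabla$. Hence $Z$, $\e\nabla$ and $\e\partial_t$
preserve $O_*(\eta)$. If $a=O_0(\eta)$, Sobolev's inequality in $\omega$
bounds $\int\sup_\omega|Z^\alpha a|^2dr$ by $C\eta^2$. Together with the
Cauchy-Schwarz inequality and the one-dimensional bound
$\sup|a|^2\le C\|a\|\,\|a\|_{H^1}$, this gives
\begin{equation}\label{emb}
\int_{-\delta}^{\delta}O_0(\eta)\,O_0(\eta')\,dr=O(\eta\eta'),\qquad
O_1(\eta)\subset O_{\sup}(\eta),\qquad
O_*(\eta)\subset O_{\sup}(\e^{-1/2}\eta).
\end{equation}
In particular $O_*(\e)\,O_*(\eta)\subset O_*(\e^{1/2}\eta)$. Since $\xi$ is
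tangent to $\partial\Omega$, we also have
\begin{equation}\label{transport}
\mathbf e\cdot\partial_p\int_\Omega a=\int_\Omega Z^\sharp a,\qquad
\text{where }Z^\sharp=Z+\Div\xi .
\end{equation}

The matrix $\mathsf M$ defined by $\mathsf M\bl=(\CC(\bl\otimes\nu))\nu$ is
positive definite, because $|\mathrm{sym}(\bl\otimes\nu)|^2\ge|\bl|^2/2$. In
$\Sigma(2\delta)$ put
\[
\bl=\mathsf M^{-1}(\CC\Es)\nu,\qquad D=\Es-\bl\otimes\nu,\qquad b=D:\CC D .
\]
These functions do not depend on $r$, and
\begin{equation}\label{D}
(\CC D)\nu=0,\qquad b=\Es:\CC D .
\end{equation}
Extend $b$ to a smooth coefficient on $\Omega$ and define
\[
Ya=Ka-ba+G\partial_ta .
\]

\begin{lemma}\label{lem:reg}
For a regular family of interfaces the following holds.
\begin{enumerate}
\item[(a)] If $a=O_k(\eta)$, then $Ua$ and $G\partial_ta$ are $O_{k+1}(\eta)$.
In particular $K$ and $G\partial_t$ preserve $O_*(\eta)$.
\item[(b)] If $a=O_0(\eta)$, then $Ya=O_1(\eta)$.
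\item[(c)] If $a=O_{\sup}(1)$, then $|\partial_rYa|\le C$ in $\Gamma(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $v=Ua$ solves \eqref{weak} with $\bF=a\CC\Es$ and $g=0$.
Choose a tangential field $Z_0=\partial_t+\xi_0\cdot\nabla$ with $\xi_0=0$ near
$\partial\Omega$. Then $\partial_ta=Z_0^\sharp a-\Div(a\xi_0)$. Thus
$v=G\partial_ta$ solves \eqref{weak} with $\bF=a\xi_0$ and with $g$ equal to
$Z_0^\sharp a$ minus its mean. In both cases $\bF$ and $g$ are $O_k(\eta)$.

Let $\bJ=\mathfrak a\nabla v-\bF$ be the flux. Apply \eqref{transport} to
$\bJ\cdot\nabla\varphi-g\varphi$ with smooth $\varphi\in\mathcal V$. Since
$Z\varphi\in\mathcal V$, we get, row by row in the case of a system,
\begin{equation}\label{comm}
\int_\Omega\big(Z^\sharp\bJ-(\bJ\cdot\nabla)\xi\big)\cdot\nabla\varphi
=\int_\Omega(Z^\sharp g)\varphi .
\end{equation}
For nonsmooth data this is justified by difference quotients along the flow of
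$Z$. So $Zv$ again solves \eqref{weak}, with $g$ replaced by $Z^\sharp g$ and
$\bF$ by $Z\bF$ plus a combination of $\bF$ and $\nabla v$ with smooth
coefficients. Induction and \eqref{ell} bound $\nabla Z^\alpha v$ in $H^k$. In
the Neumann case $\int Z_1^\sharp\cdots Z_j^\sharp v=0$ by \eqref{transport},
which bounds the mean of $Z^\alpha v$ by shorter products. Poincar\'e's
inequality completes the induction.

(b) By (a), only $Ka-ba$ has to be considered, and only in $\Sigma(2\delta)$.
There, for either choice of $v$, the equation $\Div\bJ=-g$ reads
\begin{equation}\label{flux}
\partial_r(\bJ\nu)=-g-\Div_\tau\bJ .
\end{equation}
Hence $\bJ\nu=O_1(\eta)$. Also $\nabla_\tau v=O_1(\eta)$ by (a). For $v=Ua$ we
have
\begin{gather*}
\bJ\nu=\mathsf M(\partial_rv-a\bl)+(\CC\nabla_\tau v)\nu,\\
Ka-ba=-\Es:\CC\big((\partial_rv-a\bl)\otimes\nu+\nabla_\tau v\big).
\end{gather*}
So $Ka-ba$ is a combination of $\bJ\nu$ and $\nabla_\tau v$ with smooth
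coefficients.

(c) For either choice of $v$, the proof of (b) and \eqref{emb} show that
$\bJ\nu$ and $\nabla_\tau v$ are $O_{\sup}(1)$ in $\Gamma(\delta)$. So are
$\bF$ and $g$. Solving for $\partial_rv$, we find that $\nabla v$ and $\bJ$ are
$O_{\sup}(1)$. This bounds $\partial_rG\partial_ta$. It also bounds
$\partial_r\nabla_\tau v$ and, by \eqref{flux}, $\partial_r(\bJ\nu)$. Hence
$\partial_r(Ka-ba)$ is bounded.
\end{proof}

\subsection{Spectral Analysis}

Let $\rho$ be a fixed smooth nondecreasing function of the signed distance to
$\Gamma$, with $\rho=r$ in $\Gamma(\delta)$ and $\rho=\pm2\delta$ outside
$\Gamma(2\delta)$. Put $\theta_\e=\theta(\rho/\e)$ and
$\chi=\operatorname{sign}\rho$. All derivatives
$Z^\alpha(\e\nabla)^k\theta_\e$ are bounded. By \eqref{theta} and the
exponential decay,
\begin{equation}\label{profile}
\theta_\e-\chi=O_0(\e^{1/2}),\qquad-\e^2\Delta\theta_\e+f(\theta_\e)=O_*(\e).
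\end{equation}
Fix $\zeta\in C_c^\infty(-\delta,\delta)$ with $\zeta=1$ near $0$. We regard
$\zeta(r)$ as a function supported in $\Gamma(\delta)$. From now on integrals
in $dr$ are over the normal segments $|r|<\delta$ of $\Gamma$. Set
\[
\beta=\e^{-1/2}\zeta\,\theta'(r/\e)=O_*(1),\qquad
\langle a\rangle=\int a\beta\,dr,\qquad Pa=\langle a\rangle\beta .
\]

\begin{lemma}\label{lem:1d}
For all $\omega$, $p$ and $a\in H^1(-\delta,\delta)$,
\[
\int\big(\e^2a_r^2+f'(\theta_\e)a^2+aPa\big)J\,dr
\ge\lambda\int(\e^2a_r^2+a^2)\,dr .
\]
\end{lemma}

\begin{proof}
Since $\theta'''=f'(\theta)\theta'$, for $a\in H^1(\mathbb R)$ we have
\[
Q_0(a):=\int_{\mathbb R}(a')^2+f'(\theta)a^2
\ge\int_{\mathbb R}(\theta')^2\big((a/\theta')'\big)^2 .
\]
Indeed, equality holds for compactly supported $a$, and the general case
follows by density and Fatou's lemma. So $Q_0(a)+(\int a\theta')^2>0$ unless
$a=0$.

Suppose the lemma fails, and rescale by $r=\e z$. We obtain $\e_j\to0$ and
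functions $a_j$ of norm one in $H^1(-\delta/\e_j,\delta/\e_j)$ for which the
rescaled left-hand side has upper limit at most $0$. Along a subsequence,
$a_j$ tends to some $a\in H^1(\mathbb R)$, weakly in $H^1_{\rm loc}$ and
strongly in $L^2_{\rm loc}$, and $J$ tends locally uniformly to a positive
constant. Outside a bounded interval $I$ we have $f'(\theta)\ge\lambda$. Lower
semicontinuity therefore gives $Q_0(a)+(\int a\theta')^2\le0$, so $a=0$. Then
$\|a_j\|_{L^2(I)}$ and the term with $P$ tend to zero. The remaining terms have
a positive lower limit, which is a contradiction.
\end{proof}

Let $c=\theta_\e+O_*(\e)$. By \eqref{emb}, $c-\theta_\e=O_{\sup}(\e^{1/2})$,
and the function
\[
\psi=\zeta\,\partial_rc=\e^{-1/2}\beta+O_*(1)
\]
satisfies
\begin{equation}\label{psi}
\langle\psi\rangle=\e^{-1/2}\big(2\sigma+O(\e^{1/2})\big),\qquad
\int\sup_\omega\big(|\psi|+|\nabla_\tau\psi|\big)\,dr\le C .
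\end{equation}

\begin{proposition}\label{prop:spec}
Let $c=\theta_\e+O_*(\e)$ and $\Res(c,m)=O_*(\e^3)$. Then for every $p$ and
every $R\in H^1(\Omega)$ with mean zero,
\[
Q(R):=\int_\Omega\e|\nabla R|^2+\e^{-1}f'(c)R^2+RKR\ \ge\ -C\|R\|_{-1}^2 .
\]
\end{proposition}

\begin{proof}
Write $R=y\psi+v$ with $y=\langle R\rangle/\langle\psi\rangle\in H^1(M)$. Then
$\langle v\rangle=0$, and $v=R$ outside $\Gamma(\delta)$.

\medskip\noindent\textbf{Step 1: The local terms.}
In $\Gamma(\delta)$, equation \eqref{res} reads
\[
-\e\big(c_{rr}+(\Delta r)c_r\big)+\e^{-1}f(c)+bc
=m-Yc+\e\Delta_\tau c+\e^{-1}\Res(c,m).
\]
Differentiate in $r$. With
$\ell=-\e J^{-1}\partial_rJ\partial_r+\e^{-1}f'(c)+b$ we get
\[
\ell c_r=\e(\partial_r\Delta r)c_r
+\partial_r\big(-Yc+\e\Delta_\tau c+\e^{-1}\Res(c,m)\big).
\]
The right-hand side is bounded, by Lemma~\ref{lem:reg}(c) and \eqref{emb}. The
difference $\ell\psi-\zeta\ell c_r$ is a combination of $\e c_{rr}$ and
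$\e c_r$ supported in $\operatorname{supp}\zeta'$. On that set these two
functions and $\psi$ are $O_0(1)$. With \eqref{psi} it follows that
\[
\int\big(|\ell\psi|^2+|\psi\,\ell\psi|\big)\,dr\le C
\qquad\text{uniformly in }\omega .
\]
On each normal segment, integration by parts gives
\begin{multline*}
\int\big(\e R_r^2+\e^{-1}f'(c)R^2+b(R^2-v^2)\big)J\,dr\\
=\int(y^2\psi+2yv)(\ell\psi)J\,dr+\int\big(\e v_r^2+\e^{-1}f'(c)v^2\big)J\,dr .
\end{multline*}
Since $Pv=0$ and $|f'(c)-f'(\theta_\e)|\le C\e^{1/2}$, Lemma~\ref{lem:1d}
bounds the last integral below by $\lambda\e^{-1}\int v^2dr$. Outside
$\Gamma(\delta)$ we have $f'(c)\ge\lambda$. Differentiating
$y\langle\psi\rangle=\langle R\rangle$ in $\omega$ and using \eqref{psi}, we
find $|\nabla y|^2\le C\e\int|\nabla_\tau R|^2dr+Cy^2$. Altogether,
\begin{equation}\label{step1}
\int_\Omega\e|\nabla R|^2+\e^{-1}f'(c)R^2+b(R^2-v^2)
\ge\lambda\big(\|y\|_{H^1}^2+\e^{-1}\|v\|^2\big)-C\|y\|\big(\|y\|+\|v\|\big).
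\end{equation}

\medskip\noindent\textbf{Step 2: The elastic energy supplies the term with $b$.}
Put $\hat\bu=UR-y\zeta c\,\bl\in H_0^1(\Omega)^d$. As $c$ and $\nabla_\tau c$
are bounded,
\[
\nabla UR-R\Es=-y\psi D+\Xi,\qquad\Xi=\nabla\hat\bu-v\Es+\Xi_0,
\]
where $\Xi_0$ is supported in $\Gamma(\delta)$ and
$|\Xi_0|\le C(|y|+|\nabla y|)$. Define $\mathcal D\ge0$ by
\[
\mathcal D^2=\|y\|_{H^1}^2+\e^{-1}\|v\|^2+\int_\Omega\Xi:\CC\Xi .
\]
Korn's inequality gives $\|\hat\bu\|_{H^1}\le C\mathcal D$. Expand \eqref{Kpos},
use \eqref{D}, and integrate by parts:
\begin{equation}\label{step2}
\int_\Omega RKR=\int_\Omega b(R^2-v^2)+\Xi:\CC\Xi
+2\hat\bu\cdot\Div(y\psi\,\CC D)-2y\psi\,\Xi_0:\CC D .
\end{equation}
By \eqref{psi} the last term contributes at most $C\|y\|\mathcal D$ in absolute
value. Since $(\CC D)\nu=0$, the divergence contains no normal derivative of
$\psi$. By \eqref{psi} again, the third term contributes at most
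\[
C\|y\|_{H^1}\sup_r\|\hat\bu(r,\cdot)\|_{L^2(M)}
\le C\mathcal D\|\hat\bu\|_{H^1}^{1/2}\|\hat\bu\|^{1/2}.
\]
Combining \eqref{step1} and \eqref{step2}, we obtain
\begin{equation}\label{step2b}
Q(R)\ge\lambda\mathcal D^2-C\mathcal D\|y\|-C\mathcal D^{3/2}\|\hat\bu\|^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: The lower order terms.}
We have
$\int\psi\zeta J\,dr=-\int c\,\partial_r(\zeta^2J)\,dr=2J|_{r=0}+O(\e^{1/2})$.
Testing $R=y\psi+v$ with $y\zeta$ therefore gives
\[
\|y\|^2\le C\|R\|_{-1}\|y\|_{H^1}+C\|v\|\|y\|
\le C\|R\|_{-1}\mathcal D+C\e^{1/2}\mathcal D^2 .
\]
Let $\varphi\in H^2\cap H^1_0$ solve $-\Div\CC\nabla\varphi=UR$. Then
\[
\|UR\|^2=\int_\Omega R\,\Es:\CC\nabla\varphi\le C\|R\|_{-1}\|UR\|,
\]
so $\|\hat\bu\|\le C(\|R\|_{-1}+\|y\|)$. Thus, for any $\eta>0$ and small $\e$,
\[
\|y\|+\|\hat\bu\|\le\eta\mathcal D+C_\eta\|R\|_{-1}.
\]
Insert this into \eqref{step2b} with $\eta$ small and apply Young's inequality.
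\end{proof}

\begin{remark}\label{rem:gap}
In the arXiv version of \cite{AS}, the estimate of \cite{Chen94} is applied to
$Q$ without its elastic term. The orthogonality condition needed for this is
checked in the proof of Theorem~5.1 there by means of the assertion $[\St]=0$.
However, the transmission conditions give $[\nabla\bu]=2\,\bl\otimes\nu$, hence
$[\St]=-2\CC D$. This vanishes only where $b=0$, and for $\Es=\mathrm{Id}$ one
has $b>0$ everywhere. Step~2 accounts for this contribution.
\end{remark}

\section{The Difference of Approximate and True Solutions}\label{sec:diff}

By a solution of \eqref{cl1}--\eqref{cl5} we mean a weak one. That is,
$c^\e,\mu^\e\in L^2(0,T;H^1)$, $\partial_tc^\e\in L^2(0,T;(H^1)')$,
$f(c^\e)\in L^1$ and $\bu^\e=Uc^\e$, and equations \eqref{cl1}, \eqref{cl2}
with their Neumann conditions hold against test functions in
$H^1\cap L^\infty$. Classical solutions are included.

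\begin{theorem}\label{thm:diff}
Let $N=4d+12$. Suppose that, for a regular family of interfaces with $p=t$,
\begin{equation}\label{approx}
c_A=\theta_\e+O_*(\e),\qquad\partial_nc_A=0,\qquad
\frac d{dt}\int_\Omega c_A=0,\qquad\Res(c_A,m)=O_*(\e^N).
\end{equation}
Put $\mu_A=m-G\partial_tc_A$. Then for small $\e$ the problem
\eqref{cl1}--\eqref{cl5} with $c_0^\e=c_A(\cdot,0)$ has exactly one solution.
It is continuous on $\overline\Omega\times[0,T]$ and satisfies there
\[
|c^\e-c_A|+|\mu^\e-\mu_A|+|\bu^\e-Uc_A|\le C\e .
\]
\end{theorem}

\begin{proof}
Let $q=d+1$, and let $A=-\Delta$ with Neumann conditions on $L^q(\Omega)$. We
work in the algebra $X=C^{1/8}([0,T];W^{1,q}(\Omega))$, which embeds into the
continuous functions. We seek $c^\e=c_A+R$ and $\mu^\e=\mu_A+\hat\mu$. Since
$\partial_tc_A=\Delta\mu_A$ and $\partial_n\mu_A=0$, the equations become
\begin{equation}\label{eqR}
\partial_tR=-A\hat\mu,\qquad\hat\mu=\e AR+BR+g,\qquad R(0)=0,
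\end{equation}
the first in the weak sense. Here $B=\e^{-1}f'(c_A)+K$ and
\[
g=g(R)=\e^{-1}\big(f(c_A+R)-f(c_A)-f'(c_A)R+\Res(c_A,m)\big).
\]

\medskip\noindent\textbf{Step 1: Smoothing.}
The operator $-A^2$ generates an analytic semigroup on $L^q$, and the domain
of $(1+A)^{1/2}$ is $W^{1,q}$. For $0<t\le T$ and $0\le j\le2$, the operators
$(1+A)^je^{-tA^2}$ and $(e^{-tA^2}-1)(1+A)^{-j}$ have norms at most $Ct^{-j/2}$
and $Ct^{j/2}$, respectively; see \cite{Pazy,Seeley}. Using $j=3/2$, $7/4$ and
$1/4$, we see that
\begin{equation}\label{smooth}
\mathcal Jk(t)=-\int_0^tAe^{-\e(t-t')A^2}k(t')\,dt'\quad\text{satisfies}\quad
\|\mathcal Jk\|_X\le C\e^{-1}\sup_t\|k\|_{L^q}.
\end{equation}
If $k\in X$, then $R=\mathcal Jk$ solves $\partial_tR=-A\hat\mu$ with
\begin{equation}\label{muhat}
\hat\mu:=\e AR+k=e^{-\e tA^2}k(t)
+\int_0^t\e A^2e^{-\e(t-t')A^2}\big(k(t)-k(t')\big)\,dt' .
\end{equation}
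The kernel has norm at most $C/(t-t')$ on $W^{1,q}$. So $\hat\mu$ lies in
$C([0,T];W^{1,q})$, with norm at most $C\|k\|_X$.

\medskip\noindent\textbf{Step 2: The linear problem.}
Let $g\in X$ be given. The Volterra equation $R=\mathcal J(BR+g)$ has an
integrable kernel, hence a unique solution in $C([0,T];L^q)$. By Step~1 it lies
in $X$ and solves \eqref{eqR}. It has mean zero, and
Proposition~\ref{prop:spec} gives
\[
\frac12\frac d{dt}\|R\|_{-1}^2=-Q(R)-\int_\Omega gR
\le C\|R\|_{-1}^2+\|\nabla g\|\,\|R\|_{-1}.
\]
Thus $\|R\|_{-1}\le C\|g\|_X$ on $[0,T]$. From
$\|R\|^2\le\|\nabla R\|\|R\|_{-1}$ we get
\[
\|R\|_{L^q}\le\|R\|_{L^\infty}^{1-2/q}\|R\|^{2/q}\le C\|R\|_X^{1-1/q}\|g\|_X^{1/q}.
\]
Now \eqref{smooth} yields
$\|R\|_X\le C\e^{-2}\|R\|_X^{1-1/q}\|g\|_X^{1/q}+C\e^{-1}\|g\|_X$, that is,
\begin{equation}\label{lin}
\|R\|_X\le C\e^{-2q}\|g\|_X .
\end{equation}

\medskip\noindent\textbf{Step 3: The nonlinear problem.}
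The norm of $a$ in $X$ is bounded by the suprema of $a$, $\nabla a$,
$\partial_ta$ and $\partial_t\nabla a$. So smooth functions of $c_A$ have norm
at most $C\e^{-2}$, and $B$ has norm at most $C\e^{-3}$ on $X$. By Taylor's
formula, \eqref{emb} and $N=4q+8$, for $R,R'$ in the unit ball of $X$,
\[
\|g(R)-g(R')\|_X\le C\e^{-3}\big(\|R\|_X+\|R'\|_X\big)\|R-R'\|_X,\qquad
\|g(0)\|_X\le C\e^{4q+9/2}.
\]
By \eqref{lin}, the map sending $R$ to the solution of the linear problem with
datum $g(R)$ is a contraction of the ball $\|R\|_X\le\e^{2q+4}$. Its fixed point
solves \eqref{eqR} and has $\|BR+g(R)\|_X\le C\e$. The asserted bounds follow
from \eqref{muhat} and the boundedness of $U\colon L^q\to W^{1,q}$.

\medskip\noindent\textbf{Step 4: Uniqueness.}
Let $(R,\hat\mu)$ now be the difference of two solutions. Test the difference
of the equations \eqref{cl2} with truncations of $R$ and pass to the limit.
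Since $f'\ge-C$ and $K\ge0$, we get
$\int\hat\mu R\ge\e\|\nabla R\|^2-C\e^{-1}\|R\|^2\ge-C\e^{-3}\|R\|_{-1}^2$. As
$\frac12\frac d{dt}\|R\|_{-1}^2=-\int\hat\mu R$, Gronwall's inequality gives
$R=0$.
\end{proof}

\section{Approximate Solution}\label{sec:app}

Let $(\mu,\bu,\Gamma_t)$ be a smooth solution of \eqref{hs1}--\eqref{hs5} on
$[0,T]$. This means that $\Gamma_t\subset\Omega$ is a smooth family, and that
$\mu$ and $\bu$ are smooth up to the boundary in each phase. The aim of this
section is the following result.

\begin{theorem}\label{thm:app}
There are a regular family of interfaces and functions $c_A$, $m$ satisfying
\eqref{approx}. The interfaces are normal graphs of height $O(\e^{1/2})$ over
$\Gamma_t$, and
\[
|\mu_A-\mu|+|Uc_A-\bu|\le C\e^{1/2}\qquad\text{on }\overline\Omega\times[0,T].
\]
\end{theorem}

\subsection{Construction for a Prescribed Interface}\label{sec:layer}

In this subsection the regular family of interfaces and the function
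$m(p)=O(1)$ are arbitrary.

\begin{lemma}\label{lem:L}
The operator $L=-\e^2\Delta+f'(\theta_\e)+P$ with Neumann conditions is
invertible, and $L^{-1}$ preserves $O_*(\eta)$.
\end{lemma}

\begin{proof}
Let $\|a\|_{k,\e}=\sum_{j\le k}\e^j\|a\|_{H^j}$. Both $P$ and multiplication by
$Z^\alpha f'(\theta_\e)$ are uniformly bounded in these norms. Consider the more
general problem
\[
\int_\Omega(\e^2\nabla w-\e\bF)\cdot\nabla\varphi
=\int_\Omega\big(g-f'(\theta_\e)w-Pw\big)\varphi
\qquad\text{for all }\varphi\in H^1(\Omega).
\]
It is coercive in $\|\cdot\|_{1,\e}$, by Lemma~\ref{lem:1d} and because
$f'(\theta_\e)\ge\lambda$ outside $\Gamma(\delta)$. The Lax-Milgram theorem
gives a unique solution and the case $k=0$ of
\[
\|w\|_{k+1,\e}\le C\big(\|\bF\|_{k,\e}+\|g\|_{k,\e}\big).
\]
The general case follows from \eqref{ell} by induction on $k$. Tangential
fields commute with $P$. By \eqref{comm}, $Zw$ therefore solves the same problem
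with data $Z\bF$ and $Zg$, up to terms whose $\|\cdot\|_{k,\e}$ norms are at
most $C(\|\bF\|_{k,\e}+\|g\|_{k,\e}+\|w\|_{k+1,\e})$. Repeating this, we bound
$Z^\alpha w$ by induction on the number of fields.
\end{proof}

Put $\Phi(w)=\Res(\theta_\e+w,m)+Pw$ and define
\begin{equation}\label{iter}
w_0=0,\qquad w_{j+1}=w_j-L^{-1}\Phi(w_j).
\end{equation}

\begin{lemma}\label{lem:iter}
For every $j$ we have $\partial_nw_j=0$, $w_j=O_*(\e)$ and
$\Phi(w_j)=O_*(\e^{1+j/2})$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from \eqref{profile} and Lemma~\ref{lem:reg}(a). If the
claim holds for $j$, then $a=w_{j+1}-w_j=O_*(\e^{1+j/2})$ by Lemma~\ref{lem:L},
and
\[
\Phi(w_{j+1})=a\int_0^1\big(f'(\theta_\e+w_j+za)-f'(\theta_\e)\big)\,dz
+\e(K+G\partial_t)a .
\]
The integral is $O_*(\e)$, so the first term gains $\e^{1/2}$ by \eqref{emb}.
The second gains $\e$ by Lemma~\ref{lem:reg}(a).
\end{proof}

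From now on $w=w_{2N}$, $c=\theta_\e+w$ and $\psi=\zeta\partial_rc$. Then
\begin{equation}\label{almost}
\Res(c,m)=-\langle w\rangle\beta+O_*(\e^{N+1}).
\end{equation}
We define the \emph{defect} of the pair $(\Gamma,m)$, and its sharp
counterpart, by
\[
\Lambda_\e=\Big(\frac1{2\e}\int\Res(c,m)\,\psi\,dr,\ \frac d{dt}\int_\Omega c\Big),
\qquad
\Lambda_0=\Big(\sigma\kappa+(Y\chi)|_\Gamma-m,\ \frac d{dt}\int_\Omega\chi\Big).
\]
The first components are functions of $(\omega,p)$, and the second are
functions of $p$.

\begin{lemma}\label{lem:defect}
$\Lambda_0=O(1)$ and $\Lambda_\e=\Lambda_0+O(\e^{1/2})$.
\end{lemma}

\begin{proof}
We have $\chi=O_0(1)$ and $c-\chi=O_0(\e^{1/2})$. By \eqref{transport}, this
settles the second components. Lemma~\ref{lem:reg}(b) gives $Y\chi=O_1(1)$ and
$Yc-Y\chi=O_1(\e^{1/2})$. In particular $\Lambda_0=O(1)$ by \eqref{emb}.

Multiply \eqref{res} by $\e^{-1}\zeta c_r$ and integrate by parts in $r$. Twice
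the first component of $\Lambda_\e$ equals
\begin{multline*}
-\int\zeta'\Big(\frac{F(c)}\e-\frac\e2c_r^2+\frac b2(c^2-1)\Big)dr
-\e\int\psi\,\Delta_\tau w\,dr\\
-\e\int\zeta(\Delta r)\,c_r^2\,dr-\int c\,\partial_r\big(\zeta(Yc-m)\big)\,dr .
\end{multline*}
We estimate the four terms with \eqref{emb}. On $\operatorname{supp}\zeta'$ both
$c-\chi$ and $\e c_r$ are $O_0(\e)$, and $F$ vanishes to second order at $\pm1$.
So the first term is $O(\e)$. The second is $O(\e^{3/2})$. Since
$c_r=\e^{-1}\theta'(r/\e)+O_0(1)$, the third is $2\sigma\kappa+O(\e^{1/2})$. Up
to $O(\e^{1/2})$, the fourth is
\[
-\int\chi\,\partial_r\big(\zeta(Y\chi-m)\big)\,dr=2\big((Y\chi)|_\Gamma-m\big).
\qedhere
\]
\end{proof}

\subsection{The Sharp Interface Problem and its Linearization}

Parametrize the given solution by $\gamma_t\colon M\to\Gamma_t$ with
$\partial_t\gamma_t=V\nu$. Choose $\delta$ so that this family is regular even
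with $2\delta$ in place of $\delta$. Let $m_0(t)$ be the mean of $\mu$. For a
pair $\bh=(h,m_1)$ of smooth functions on $M\times[0,T]$ and $[0,T]$, with $h$
small, let $\Lambda_\e(\bh)$ and $\Lambda_0(\bh)$ be the defects of
\[
\Gamma^h_t=(\gamma_t+h\nu)(M),\qquad m=m_0+m_1 .
\]
Quantities belonging to $\Gamma^h$ carry the index $h$. Since
$K\chi_h-b\chi_h\in H^1(\Omega)$, its trace on $\Gamma^h$ is the average $e_h$
of the two one-sided traces of $K\chi_h$. Hence
\begin{equation}\label{Ychi}
Y\chi_h=e_h+G\partial_t\chi_h\quad\text{on }\Gamma^h,\qquad\text{where}\quad
\partial_t\chi_h=-2V_h\,dS_{\Gamma^h}.
\end{equation}

\begin{lemma}\label{lem:zero}
For $h=0$ we have $U\chi=\bu$ and $m_0-G\partial_t\chi=\mu$. Moreover
$\Lambda_0(0)=0$.
\end{lemma}

\begin{proof}
The first identity is the weak form of the equations for $\bu$. By \eqref{hs1},
\eqref{hs2} and \eqref{hs5},
$\int_\Omega\nabla\mu\cdot\nabla\varphi=2\int_\Gamma V\varphi$ for all
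$\varphi\in H^1(\Omega)$. This gives the second identity and
$\frac d{dt}\int\chi=0$. Let $\bar\St=\frac12(\St^++\St^-)$. As $W$ is
quadratic, $[\nabla\bu]=[\partial_\nu\bu]\otimes\nu$ and $[\St\nu]=0$, we have
\[
[W]=\bar\St:\big([\nabla\bu]-2\Es\big)=\nu^T[(\nabla\bu)^T\St]\nu+2e_0 .
\]
So \eqref{hs3} says that $\mu=\sigma\kappa+e_0$ on $\Gamma$. By \eqref{Ychi}, the
first component of $\Lambda_0(0)$ vanishes too.
\end{proof}

Let $\Lambda'\bh=\partial_s\Lambda_0(s\bh)|_{s=0}$. This operator does not
depend on $\e$. As for the Hele-Shaw problem without elasticity \cite{ES},
inverting it amounts to a linear parabolic equation of third order.

\begin{lemma}\label{lem:lin}
For all data $(g(\omega,t),a(t))=O(1)$ there is $\bh=O(1)$ with
$\Lambda'\bh=(g,a)$.
\end{lemma}

\begin{proof}
Identify $M$, $\Gamma=\Gamma_t$ and $\Gamma^h_t$ by the parametrizations. For a
function $j$ on $\Gamma$, transport the measure $j\,dS_\Gamma$ to $\Gamma^h$,
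apply $G$, and call the trace on $\Gamma^h$ of the result $S_hj$. Define $j_h$
by $j_h\,dS_\Gamma=V_h\,dS_{\Gamma^h}$. By \eqref{Ychi},
\[
\Lambda_0(\bh)=\Big(\sigma\kappa_h+e_h-2S_hj_h-m_0-m_1,\ -2\int_\Gamma j_h\Big).
\]
The variations of the curvature, the normal velocity and the area element are
$\Delta_\Gamma h+|\nabla\nu|^2h$, $\partial_th$ and $-\kappa h$. Therefore
\begin{equation}\label{Lprime}
\Lambda'\bh=\Big(\sigma\Delta_\Gamma h+\mathcal Bh-2S_0j-m_1,\ -2\int_\Gamma j\Big),
\qquad j=\partial_th-\kappa Vh,
\end{equation}
where $\mathcal Bh=\sigma|\nabla\nu|^2h+\partial_s(e_{sh}-2S_{sh}V)|_{s=0}$
acts at fixed time.

We claim that $\mathcal B\colon H^k(M)\to H^{k-1}(M)$ is bounded and smooth in
$t$ for all large $k$. By interpolation we may assume that $k+\frac12$ is an
integer. Extend $h\nu$ to the field $\xi=\zeta(r)(e^{r^2\Delta_M}h)\nu$, for
which $\|\xi\|_{H^{k+1/2}(\Omega)}\le C\|h\|_{H^k}$. Pull back $U\chi_{sh}$ and
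the potential defining $S_{sh}V$ by $\mathrm{id}+s\xi$. In the resulting weak
problems $\chi$ and $V\,dS_\Gamma$ are fixed, and the coefficients are smooth
functions of $s\nabla\xi$. So the derivatives $v'$ of the solutions at $s=0$
solve \eqref{weak}. The data, and in the Neumann case the mean, are linear in
$\nabla\xi$, with coefficients that are smooth on each side of $\Gamma$ and in
$t$. The piecewise form of \eqref{ell} bounds $v'$ in $H^{k+1/2}(\Omega^\pm)$ by
$C\|h\|_{H^k}$. The claim follows, because $\mathcal Bh$ is a combination of $h$
and the traces of $v'$, $\nabla v'$ and $\nabla\xi$.

For $\varphi$ on $\Gamma$ put $\mathcal N\varphi=-[\partial_\nu\tilde\varphi]$,
where $\tilde\varphi$ is the harmonic extension to $\Omega^\pm$ with
$\partial_n\tilde\varphi=0$. By Green's formula,
$\int_\Gamma\mathcal N\varphi=0$ and $S_0\mathcal N\varphi-\varphi$ is constant.
Let $j_a=-a/(2|\Gamma_t|)$, and suppose that $h$ solves
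\begin{equation}\label{parab}
\partial_th-\kappa Vh
=j_a+\tfrac12\mathcal N\big(\sigma\Delta_\Gamma h+\mathcal Bh-2S_0j_a-g\big),
\qquad h|_{t=0}=0 .
\end{equation}
Then the second component in \eqref{Lprime} is $a$. The first differs from
$g-m_1$ by a function of $t$, which we take as $m_1$.

It remains to solve \eqref{parab}. The operator $\mathcal N$ is a sum of two
Dirichlet-to-Neumann maps. It is therefore a classical pseudodifferential
operator, smooth in $t$, with the same principal symbol as
$2(-\Delta_\Gamma)^{1/2}$ \cite[Chapters~7 and~12]{Taylor}. So \eqref{parab} has
the form $\partial_th+\mathcal A(t)h=O(1)$, where
$\mathcal A(t)-\sigma(-\Delta_\Gamma)^{3/2}$ maps $H^k$ to $H^{k-2}$ for large
$k$. G\aa rding's inequality and interpolation give
\[
(\mathcal Ah,h)_{H^k}\ge\lambda\|h\|_{H^{k+3/2}}^2-C\|h\|_{H^k}^2 .
\]
By Lions' theorem on coercive evolution equations \cite[Chapter~3]{LM}, there is
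a unique solution in $C([0,T];H^k)\cap L^2(0,T;H^{k+3/2})$, bounded in terms of
the data. This holds for every large $k$, and the equation then bounds all time
derivatives.
\end{proof}

\subsection{Proof of Theorem \ref{thm:app}}

\noindent\textbf{Step 1: Moving the interface.}
We construct $\bh_j=O(\e^{1/2})$ with
\begin{equation}\label{newton}
\Lambda_\e(\bh_j)=O(\e^{j/2}),\qquad j=1,\dots,2N .
\end{equation}
By Lemmas~\ref{lem:defect} and~\ref{lem:zero} we can take $\bh_1=0$. Given
$\bh_j$, Lemma~\ref{lem:lin} provides $\mathbf k=O(1)$ with
$\Lambda'\mathbf k=-\e^{-j/2}\Lambda_\e(\bh_j)$. Consider
\[
\bh(s)=s_1\e^{-1/2}\bh_j+s_2\mathbf k,\qquad s\in[0,s_0]^2 .
\]
For small $s_0$, independent of $\e$, this defines a regular family with
parameter $p=(t,s)$. The construction \eqref{iter} acts separately for each
$s$, so the defect of this family at $s$ is $\Lambda_\e(\bh(s))$. The estimates
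of Lemma~\ref{lem:defect} include derivatives in $s$. Hence, as functions of
$(\omega,t)$ and uniformly for $|s|\le2\e^{1/2}$,
\[
\partial_{s_2}\Lambda_\e(\bh(s))=\partial_{s_2}\Lambda_0(\bh(s))+O(\e^{1/2})
=\Lambda'\mathbf k+O(\e^{1/2}).
\]
Set $s_1=\e^{1/2}$ and integrate over $0\le s_2\le\e^{j/2}$. This gives
\eqref{newton} for $\bh_{j+1}=\bh_j+\e^{j/2}\mathbf k$.

\medskip\noindent\textbf{Step 2: The residual.}
Let $\bh=\bh_{2N}$, and let $c=\theta_\e+w$ be the corresponding function from
Subsection~\ref{sec:layer}. Multiply \eqref{almost} by $\psi=O_0(\e^{-1/2})$ and
integrate in $r$. Since $\Lambda_\e(\bh)=O(\e^N)$, we get
$\langle w\rangle\langle\psi\rangle=O(\e^{N+1/2})$. By \eqref{psi},
$\langle w\rangle=O(\e^{N+1})$, and so $\Res(c,m)=O_*(\e^{N+1})$. Put
\[
c_A=c-\frac1{|\Omega|}\int_\Omega\big(c(\cdot,t)-c(\cdot,0)\big).
\]
The subtracted function of $t$ is $O(\e^N)$, by the second component of
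\eqref{newton}. Hence $c_A$ satisfies \eqref{approx}.

\medskip\noindent\textbf{Step 3: Comparison with the limit.}
We have $m-m_0=O(\e^{1/2})$ and $c_A-\chi_h=O_0(\e^{1/2})$. By
Lemma~\ref{lem:reg}(a) and \eqref{emb},
\[
|G\partial_t(c_A-\chi_h)|+|U(c_A-\chi_h)|\le C\e^{1/2}.
\]
For the regular family with heights $h(s)=s\e^{-1/2}h$, let $v_s$ be
$G\partial_t\chi_{h(s)}$ or $U\chi_{h(s)}$. The same two results give
$v=O_{\sup}(1)$. So $v$ has bounded derivative along the flow lines of a
tangential field $\partial_s+\xi\cdot\nabla$, and these lines have bounded
speed. By Lemma~\ref{lem:zero}, $v_0$ is $m_0-\mu$ or $\bu$, hence Lipschitz in
$x$. It follows that $|v_s-v_0|\le Cs$. Taking $s=\e^{1/2}$ finishes the
proof.\qed

\section{Main Result}\label{sec:main}

The following statement contains Theorem~5.1 of \cite{AS}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain, and let
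$f$, $\CC$, $\Es$ be as in Subsection~\ref{sec:ass}. Let $(\mu,\bu,\Gamma_t)$ be
a smooth solution of \eqref{hs1}--\eqref{hs5} on $[0,T]$, with
$\Gamma_t\subset\Omega$ for all $t$. Then there are initial values
$c_0^\e\in C^\infty(\overline\Omega)$, $0<\e\le1$, bounded uniformly in $x$ and
$\e$, with the following property. For small $\e$ the problem
\eqref{cl1}--\eqref{cl5} has exactly one solution on $[0,T]$, and as
$\e\searrow0$,
\begin{align*}
c^\e&\to\pm1&&\text{uniformly on compact subsets of }
 \{(x,t):x\in\overline{\Omega^\pm_t}\setminus\Gamma_t,\ 0\le t\le T\},\\
\mu^\e&\to\mu&&\text{uniformly on }\overline\Omega\times[0,T],\\
\bu^\e&\to\bu&&\text{uniformly on }\overline\Omega\times[0,T].
\end{align*}
\end{theorem}

\begin{proof}
For small $\e$ take $c_A$ from Theorem~\ref{thm:app} and put
$c_0^\e=c_A(\cdot,0)$. For the remaining $\e$ put $c_0^\e=0$. These functions
are smooth. They are uniformly bounded, because $|c_A-\theta_\e|\le C\e^{1/2}$
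by \eqref{emb}. The interface defining $\theta_\e$ is a graph of height
$O(\e^{1/2})$ over $\Gamma_t$. So on the compact sets in question
$\theta_\e\mp1$ is exponentially small. All assertions now follow from
Theorems~\ref{thm:diff} and~\ref{thm:app}.
\end{proof}

\begin{remark}
The proof gives the rate $\e^{1/2}$ in all three limits. The main theorem of
\cite{AS} asserts no rate, although the approximate solutions there are
estimated with rate $\e$. We have not tried to optimize the exponent.
\end{remark}

\end{document}
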